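\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fw}{\mathfrak{w}}
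\newcommand{\Hi}{H^{\infty}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Norms, Columns and Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isometric isomorphism problem for ultraweakly closed quotients of Hardy algebras of $W^*$-correspondences. These include the multiplier algebras of all subvarieties of matricial discs. The solution has three parts. First, every bounded isomorphism of such a quotient onto a dual operator algebra is ultraweakly continuous. Second, a normal contractive representation of a Hardy algebra, which need not be completely contractive, is always contractive on columns. It follows that isometric isomorphisms between the quotients are completely isometric. Third, if the ideals contain no nonzero affine function, every such isomorphism lifts to a unique isometric isomorphism of the Hardy algebras, given by a M\"obius transformation. So the Banach algebra alone determines the coefficient algebra, the correspondence and the variety.
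\end{abstract}

\maketitle

\section{Introduction}

In \cite{BMS}, Barik, Muhly and Solel attach an algebra to each subvariety $\cV$ of the matricial disc of a $W^*$-correspondence $E$. It is the multiplier algebra of the Szeg\"o kernel restricted to $\cV$, and they use the complete Pick property to identify it with a quotient $\Hi(E)/\fJ_{\cV}$ of the Hardy algebra. Their model is the work of Salomon, Shalit and Shamovich \cite{SSS1} on the case $E=\bC^d$. There these algebras were introduced in order to ask a question: how much of the variety does its algebra remember? We show here that the multiplication and the norm remember all of it.

To be more specific, let $E$ and $F$ be $W^*$-correspondences over $M$ and $N$, let $\fJ\subseteq\Hi(E)$ and $\fI\subseteq\Hi(F)$ be ultraweakly closed ideals, and let
\[
\phi:\Hi(E)/\fJ\to\Hi(F)/\fI
\]
be an isometric isomorphism of Banach algebras. We prove that $\phi$ is a complete isometry and an ultraweak homeomorphism (Theorem \ref{thm:ci}). Suppose also that neither ideal contains a nonzero affine function; for varieties, this says that they lie in no hyperplane. Then $\phi$ lifts to a unique isometric isomorphism $\Hi(E)\to\Hi(F)$, and the lift is built from a $*$-isomorphism $M\to N$, an isomorphism of correspondences $E\to F$ and a M\"obius transformation (Theorem \ref{thm:main}). The correspondences need not be finitely generated, and the ideals need not be homogeneous or have any zeros.

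The isometric automorphisms of the Hardy algebras themselves were studied by Davidson and Pitts \cite{DP}, Popescu \cite{Pop10}, and Muhly and Solel \cite{MS08}. For quotients, the closest earlier results have $M=\bC$. Davidson, Ramsey and Shalit \cite{DRS} treated classical varieties in the ball. Salomon, Shalit and Shamovich \cite{SSS1} settled the isometric problem for homogeneous noncommutative varieties. For general ones they showed that \emph{completely} isometric isomorphisms correspond to biholomorphisms. That these come from automorphisms of the ball was proved by Shamovich \cite{Sh} for varieties with a scalar point, and Belinschi and Shamovich \cite{BS} carried the completely isometric theory further, to quotients of the free semigroup algebra, by means of iteration theory. Bounded isomorphisms were classified in \cite{SSS2}, under a hypothesis of weak-$*$ continuity which was removed there for homogeneous varieties. For recent work on other operator balls, see \cite{SSSS}. As far as we know, the passage from isometric to completely isometric is new even for subvarieties of the ball in two variables.

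That passage is the main difficulty, because contractive representations of $\Hi(\bC^2)$ need not be completely contractive. In Section \ref{sec:columns} we show that, for every $E$, normal contractive representations are nevertheless contractive on columns. The proof is a continuity argument in which the Schwarz lemma supplies a gap. Columns suffice, because they determine all the matrix norms of a quotient.

The required ultraweak continuity is proved in Section \ref{sec:normal}, for all bounded isomorphisms. In Section \ref{sec:lifting} we lift isomorphisms to the Hardy algebras. This is done with operators rather than with points and iteration, which is why general coefficients and ideals cause no trouble. Section \ref{sec:varieties} translates the results into statements about varieties. It also shows that, in finitely many variables, the classification in \cite{SSS2} needs no continuity hypothesis at all.

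\section{The Setting}

\subsection{Correspondences}
All $W^*$-algebras and $W^*$-correspondences have separable preduals, and left actions are unital. Inner products are linear in the second variable. Sums and tensor products are the self-dual ones. We use the standard facts that ultraweakly closed submodules are complemented, and that bounded module maps have adjoints and polar decompositions \cite{Pas}. We write $[S]$ for the ultraweakly closed submodule generated by $S$. When a Hilbert space is needed, $\cL(\cY)$ acts on $\cY\otimes_\rho H$, where $\rho$ is a faithful normal representation of $M$ of infinite multiplicity on a separable space $H$. A map is \emph{normal} if it is ultraweakly continuous.

A vector $c$ in a correspondence $\cY$ is identified with the map $m\mapsto cm$ from $M$ to $\cY$, so that $c^*=\ip{c}{\cdot}$. It is \emph{central} if $mc=cm$ for all $m\in M$, and a \emph{unit} vector if $\ip cc=1$. A positive element of $M$ is \emph{injective} if its support is $1$; it then acts injectively on every correspondence. If $c$ is central and $\ip cc$ is injective, then $c=c_1\ip cc^{1/2}$ for a central unit vector $c_1$.

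\subsection{Analytic and Toeplitz operators}
Let $\cF=\cF(E)=\bigoplus_{k\ge0}E^{\otimes k}$, with vacuum vector $\Omega=1\in M$. The components of $v\in\cF$ are written $v_k$. The Hardy algebra $\Hi(E)\subseteq\cL(\cF)$ is the ultraweakly closed algebra generated by $M$ and the creation operators $L_\xi:v\mapsto\xi\otimes v$ \cite{MS04}. It contains $L_\xi$ for every $\xi\in E^{\otimes k}$. Concatenation of tensors defines isometric bimodule maps
\[
L:E\otimes\cF\to\cF,\qquad R:\cF\otimes E\to\cF,\qquad LL^*=RR^*=1-\Omega\Omega^*.
\]
We call $T\in\cL(\cF)$ \emph{Toeplitz} if $R^*TR=T\otimes I_E$, and \emph{analytic} if $TR=R(T\otimes I_E)$. An analytic operator $X$ is determined by $X\Omega$, since $X\eta=X\Omega\otimes\eta$. If $X$ and $Y$ are analytic, then $X^*Y$ is Toeplitz. The inverse of an invertible analytic operator is analytic.

Let $\tau_t$ be the gauge automorphisms of $\cL(\cF)$, and let $T_k$, $k\in\mathbb Z$, be the Fourier coefficients of $t\mapsto\tau_t(T)$. For $0\le r<1$ put
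\[
T[r]=\sum_{k\in\mathbb Z}r^{|k|}T_k .
\]
This is the average of $\tau_t(T)$ against the Poisson kernel. So $T\mapsto T[r]$ is unital and completely positive, and $T[r]\to T$ $*$-strongly as $r\to1$. If $T$ is Toeplitz and $k\ge0$, then $T_k=L_\xi$ with $\xi=T_k\Omega$. If $T$ is analytic, then also $T_k=0$ for $k<0$. Hence \emph{$\Hi(E)$ is the set of analytic operators}. The map $X\mapsto X[r]$ is multiplicative on $\Hi(E)$. For a self-adjoint Toeplitz operator $T$ we set
\begin{equation}\label{eq:herglotz}
h_r(T)=T_0+2\sum_{k\ge1}r^kT_k\in\Hi(E),\qquad\text{so that}\quad\re h_r(T)=T[r].
\end{equation}

The following factorization is well known for $M=\bC$ \cite{Pop95}.

\begin{lemma}\label{lem:outer}
If $T$ is a positive invertible Toeplitz operator, then $T=c^*c$ for an invertible element $c$ of $\Hi(E)$.
\end{lemma}

\begin{proof}
Put $m=\ip{\Omega}{T^{-1}\Omega}$ and $y=T^{-1}\Omega m^{-1/2}$. Then $y_0=m^{1/2}$ and $Ty=\Omega m^{-1/2}$. Define $Y\eta=y\otimes\eta$ for $\eta\in E^{\otimes n}$, $n\ge0$. If $v_k=0$ for all $k<n$, then $n$ applications of the Toeplitz identity give
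\begin{equation}\label{eq:outer}
\ip{Y\eta}{Tv}=\ip{m^{-1/2}\eta}{v_n}.
\end{equation}
It follows that $\ip{Y\eta}{TY\eta'}=\ip{\eta}{\eta'}$ for all homogeneous $\eta,\eta'$. So $Y$ extends to a bounded analytic operator with $Y^*TY=1$. If $Y^*Tv=0$, then \eqref{eq:outer} and induction on $n$ show that $v=0$. Thus the isometry $T^{1/2}Y$ is unitary, and we may take $c=Y^{-1}$.
\end{proof}

\subsection{Quotients}
An \emph{ideal} will always be proper, two-sided and ultraweakly closed. Given an ideal $\fJ\subseteq\Hi(E)$, write
\[
A_\fJ=\Hi(E)/\fJ,\qquad\cN_\fJ=\cF\ominus[\fJ\cF],
\]
let $q_\fJ$ be the quotient map, and let $P$ be the projection onto $\cN_\fJ$. Then $PX=PXP$ for $X\in\Hi(E)$, and $P$ commutes with $M$. When $\fJ$ is the ideal of a variety, $\cN_\fJ$ is the Fock space model of the reproducing kernel correspondence of that variety \cite[Section 7]{BMS}.

The next lemma is the distance formula of Davidson and Pitts \cite{DP2} and Arias and Popescu \cite{AP}. In this generality it is due to Gurevich and to Meyer; see \cite[Section 7]{BMS}. We include the short proof.

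\begin{lemma}\label{lem:dist}
The map $q_\fJ(X)\mapsto PX|_{\cN_\fJ}$ is a complete isometry, and an ultraweak homeomorphism of $A_\fJ$ onto an ultraweakly closed subalgebra of $\cL(\cN_\fJ)$.
\end{lemma}

\begin{proof}
The map is normal and completely contractive. Let $\omega$ be a normal functional on $M_n(\Hi(E))$ that annihilates $M_n(\fJ)$, with $\|\omega\|<1$. Write $\omega(X)=\sum_{i,j}\ip{y_i}{X_{ij}x_j}$ with $x,y\in(\cF\otimes_\rho H)^n$ of norm less than one. Let $\cK$ be the invariant subspace generated by the $x_j$. We may assume that $y_i\in\cK$, and then $y_i\perp\fJ\cK$. By the Wold decomposition \cite[Corollary 2.10]{MS99}, the representation on $\cK$ is induced: $\cK\cong\cF\otimes_\sigma H_\sigma$ for some normal $\sigma$. Under this identification $y_i\in\cN_\fJ\otimes_\sigma H_\sigma$, so $|\omega(X)|\le\|(PX_{ij})\|$. Hence the map is completely isometric. The rest follows from the Krein--Smulian theorem.
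\end{proof}

We regard $A_\fJ$ as acting on $\cN_\fJ$. Put $w=P\Omega$, a central vector, and let $R_\fJ:\cN_\fJ\otimes E\to\cN_\fJ$ be the compression of $R$. Since $R$ maps $[\fJ\cF]\otimes E$ into $[\fJ\cF]$, we have $R^*\cN_\fJ\subseteq\cN_\fJ\otimes E$, and
\begin{equation}\label{eq:R}
R_\fJ R_\fJ^*=1-ww^*,\qquad aR_\fJ=R_\fJ(a\otimes I_E),\quad a\in A_\fJ .
\end{equation}
If $X\Omega\in[\fJ\cF]$, then $X\cF\subseteq[\fJ\cF]$. So Lemma \ref{lem:dist} gives
\begin{equation}\label{eq:sep}
a\in A_\fJ,\quad aw=0\quad\Longrightarrow\quad a=0 .
\end{equation}

\section{Automatic ultraweak continuity}\label{sec:normal}

For automorphisms of $\Hi(\bC^d)$, the theorem of this section is \cite[Theorem 4.6]{DP}. Our proof rests on a peak function, in the tradition of Amar and Lederer \cite{AL}; compare the Lebesgue decomposition of Kennedy and Yang \cite{KY}. Fix a dense sequence $\{x_j\}$ in $H$.

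\begin{lemma}\label{lem:peak}
Suppose $Y_n\in\Hi(E)$ and $\|Y_n(\Omega\otimes x_j)\|\le4^{-n}$ for $j\le n$. Then there is $s\in\Hi(E)$, injective on $\cF\otimes_\rho H$, such that $\|1-2s\|\le1$ and $\|Y_ns\|\le2^{-n}$ for all $n$.
\end{lemma}

\begin{proof}
Choose $r_l\uparrow1$ and put
\[
T^l=\sum_{n\le l}4^nY_n^*Y_n,\qquad s_l=\big(1+h_{r_l}(T^l)\big)^{-1}\in\Hi(E).
\]
By \eqref{eq:herglotz}, $\re s_l=s_l^*s_l+s_l^*T^l[r_l]s_l$. Therefore $\|1-2s_l\|\le1$ and $s_l^*T^l[r_l]s_l\le1$. The Kadison--Schwarz inequality now gives $\|Y_n[r_l]s_l\|\le2^{-n}$ for $n\le l$. Let $s$ be an ultraweak cluster point of $\{s_l\}$. Since $Y_n[r_l]^*\to Y_n^*$ strongly, $s$ satisfies both norm estimates.

The constant term $m\in M$ of $s$ is the limit of the decreasing sequence $(1+T^l_0)^{-1}$. By hypothesis, $\ip{x_j}{T^l_0x_j}$ is bounded in $l$ for each $j$. If $mx=0$, then
\[
|\ip{x}{x_j}|^2\le\ip{x}{(1+T^l_0)^{-1}x}\,\ip{x_j}{(1+T^l_0)x_j}\longrightarrow0,
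\]
so $x=0$. Thus $m$ is injective. If $v_k$ is the first nonzero component of $v\in\cF\otimes_\rho H$, then $(sv)_k=mv_k\ne0$.
\end{proof}

\begin{theorem}\label{thm:normal}
Let $B$ be an ultraweakly closed unital algebra of operators on a Hilbert space. Every bounded algebra isomorphism $\phi:A_\fJ\to B$ is an ultraweak homeomorphism.
\end{theorem}

\begin{proof}
It suffices to prove that $\phi$ is normal. Suppose it is not. As the predual of $A_\fJ$ is separable, there are a normal functional $\omega$ on $B$, a number $\varepsilon>0$ and a bounded, ultraweakly null sequence $a_n$ with $\omega(\phi(a_n))\ge\varepsilon$. Choose bounded lifts of the $a_n$. After passing to a subsequence they converge ultraweakly to an element of $\fJ$, which we subtract. Convex sets have the same ultraweak and strong closures when they are bounded. So convex combinations of the lifts give a bounded sequence $Y_n$ as in Lemma \ref{lem:peak} with
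\begin{equation}\label{eq:contra}
\omega(\psi(Y_n))\ge\varepsilon,\qquad\text{where }\psi=\phi\circ q_\fJ .
\end{equation}
Let $s$ be given by the lemma, and put $u=1-2s$ and $e_n=\frac1n\sum_{k<n}u^k$. The contraction $u$ has no nonzero fixed vector, so $e_n\to0$ strongly by the mean ergodic theorem.

Let $b\in B$ be an ultraweak cluster point of the bounded sequence $\psi(e_n)$. Since $\|e_n(u-1)\|\to0$, we have $b\psi(u)=b$. Hence $a=\phi^{-1}(b)$ satisfies $a\,q_\fJ(u)=a$, and so $a=a\,q_\fJ(e_n)\to0$ ultraweakly. Thus $b=0$, which shows that $\psi(e_n)\to0$ ultraweakly. Now $1-\psi(e_n)\in\psi(s)B$, so $\psi(s)$ has dense range. The sequence $\psi(Y_n)$ is bounded and $\|\psi(Y_n)\psi(s)\|\to0$. Therefore $\psi(Y_n)\to0$ strongly, contrary to \eqref{eq:contra}.
\end{proof}

\section{The column property of contractive representations}\label{sec:columns}

We begin with an example that shows what cannot be expected.

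\begin{example}\label{ex}
Let $E=\bC^d$. The compression of $\Hi(E)$ to $\bC\oplus E$ consists of the matrices $\left(\begin{smallmatrix}a&0\\ \xi&aI\end{smallmatrix}\right)$, which form a commutative algebra. Following the compression by the transpose gives a normal contractive representation. It sends the contractive row $(L_{e_1},\dots,L_{e_d})$ to a row of norm $\sqrt d$.
\end{example}

Columns behave differently. The next theorem is reminiscent of Haagerup's row and column estimate for homomorphisms of $C^*$-algebras \cite{Haa}, although the proof is of another kind.

\begin{theorem}\label{thm:column}
Let $\pi:\Hi(E)\to B(H_\pi)$ be a normal, unital, contractive homomorphism. Then for all $X^1,\dots,X^n\in\Hi(E)$,
\[
\Big\|\sum_i\pi(X^i)^*\pi(X^i)\Big\|\le\Big\|\sum_i(X^i)^*X^i\Big\| .
\]
\end{theorem}

\begin{proof}
The restriction of $\pi$ to $M$ is a $*$-homomorphism. Fix a unit vector $x\in H_\pi$. For $0\le r<1$ define a linear functional $f_r$ on the Toeplitz operators by
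\[
f_r(T)=\sum_{k\ge0}r^k\ip{x}{\pi(T_k)x}+\sum_{k\ge1}r^k\ip{\pi((T^*)_k)x}{x}.
\]
Then $f_r(1)=1$, and $f_r(X)=\ip{x}{\pi(X[r])x}$ for $X\in\Hi(E)$. If $T\ge0$, then $\re h_r(T)\ge0$, so $\|e^{-th_r(T)}\|\le1$ for $t\ge0$. The same holds after applying $\pi$, whence $f_r(T)=\re\ip{x}{\pi(h_r(T))x}\ge0$. Thus $f_r$ is a state. We compare the positive forms
\[
Q_r(X,Y)=\ip{\pi(X[r])x}{\pi(Y[r])x},\qquad S_r(X,Y)=f_r(X^*Y)
\]
on $\Hi(E)$, abbreviating $Q_r(X,X)$ to $Q_r(X)$, and likewise for other forms. Let $\lambda(r)$ be the least constant with $Q_r\le\lambda(r)S_r$. Taking $X=1$ shows that $\lambda(r)\ge1$.

\medskip
\noindent\underline{Claim 1:} $\lambda$ is finite and continuous on $[0,1)$, and $\lambda(0)=1$.

Write $X_k=L_{\xi_k}$, so that $S_0(X)\ge\sum_kf_0(\ip{\xi_k}{\xi_k})$. Polar decomposition gives $X_k=L_{u_k}|\xi_k|$ with $\|u_k\|\le1$ and $|\xi_k|=\ip{\xi_k}{\xi_k}^{1/2}$. Hence $\|\pi(X_k)x\|^2\le f_0(\ip{\xi_k}{\xi_k})$. It follows that $Q_r(X)\le(1-r^2)^{-1}S_0(X)$, which gives $\lambda(0)=1$, and that
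\[
\big|Q_r(X)^{1/2}-Q_{r'}(X)^{1/2}\big|^2\le S_0(X)\sum_k|r^k-r'^k|^2 .
\]
Next, $re^{it}\mapsto f_r(\tau_t(X^*X))$ is a nonnegative harmonic function on the unit disc, with value $S_0(X)$ at the origin. Therefore
\[
S_r(X)\ge\frac{1-r}{1+r}\,S_0(X),\qquad\Big|\frac{d}{dr}S_r(X)\Big|\le\frac{2S_0(X)}{(1-r)^2}.
\]
So the functions $r\mapsto Q_r(X)/S_r(X)$ with $S_0(X)=1$ are uniformly bounded and equicontinuous on compact subsets of $[0,1)$. Their supremum is $\lambda$, since $S_0(X)=0$ forces $Q_r(X)=0$. This proves the claim.

\medskip
\noindent\underline{Claim 2:} If $X_0=0$, then $Q_r(X)\le r^2\lambda(r)S_r(X)$.

Given $\varepsilon>0$, use Lemma \ref{lem:outer} to write $X^*X+\varepsilon=c^*c$, and put $b=Xc^{-1}$. Then $\|b\|\le1$ and $b_0=0$. The Schwarz lemma, applied to $\zeta\mapsto\sum_k\zeta^kb_k$, gives $\|b[r]\|\le r$. Since $X[r]=b[r]c[r]$,
\[
Q_r(X)\le r^2Q_r(c)\le r^2\lambda(r)S_r(c)=r^2\lambda(r)\big(S_r(X)+\varepsilon\big).
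\]
Letting $\varepsilon\to0$ proves the claim.

\medskip
\noindent\underline{Claim 3:} If $r^2\lambda(r)\le1$, then $\lambda(r)=1$.

Consider the Hermitian form $D=Q_r-S_r$. For $m\in M$ and $X\in\Hi(E)$,
\[
Q_r(m,X)=\ip{x}{\pi((m^*X)[r])x}=S_r(m,X),
\]
that is, $D(m,X)=0$. Hence, by Claim 2,
\[
D(X)=D(X-X_0)\le\big(r^2\lambda(r)-1\big)S_r(X-X_0)\le0,
\]
and the claim follows.

\medskip
By Claim 3, the sets $\{r:\lambda(r)=1\}$ and $\{r:r^2\lambda(r)<1\}$ coincide. By Claim 1 this set is closed, open and nonempty in $[0,1)$. So $\lambda\equiv1$, and
\[
\sum_i\|\pi(X^i[r])x\|^2\le f_r\Big(\sum_i(X^i)^*X^i\Big)\le\Big\|\sum_i(X^i)^*X^i\Big\| .
\]
Now let $r\to1$, using the normality of $\pi$.
\end{proof}

The next lemma shows that columns determine all matrix norms. It uses an inner--outer factorization of a column of vectors, a device familiar from the theory of complete Pick spaces \cite{JM}.

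\begin{lemma}\label{lem:colnorm}
For $a\in M_n(A_\fJ)$,
\[
\|a\|=\sup\{\|aC\|:C\in M_{n,1}(A_\fJ),\ \|C\|\le1\}.
\]
\end{lemma}

\begin{proof}
Let $X$ be a lift of $a$. By Lemma \ref{lem:dist}, $\|a\|$ is the supremum of $\|PXv\|$ over those $v$ in the unit ball of $\cF^n$ that have finitely many nonzero homogeneous components. (Here $P$ acts in each coordinate.) Such a $v$ equals $Y\Omega$ for a column $Y$ over $\Hi(E)$. Write $Y^*Y+\varepsilon=c^*c$ as in Lemma \ref{lem:outer}, and put $C=Yc^{-1}$. Then $\|C\|\le1$, $\|c\Omega\|^2\le1+\varepsilon$ and $v=Cc\Omega$. So $\|PXv\|\le(1+\varepsilon)^{1/2}\|a\,q_\fJ(C)\|$. The reverse inequality is clear.
\end{proof}

\begin{theorem}\label{thm:ci}
Let $E$ and $F$ be $W^*$-correspondences over $M$ and $N$, and let $\fJ\subseteq\Hi(E)$ and $\fI\subseteq\Hi(F)$ be ideals. Every isometric algebra isomorphism $\phi:A_\fJ\to A_\fI$ is a complete isometry and an ultraweak homeomorphism.
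\end{theorem}

\begin{proof}
By Theorem \ref{thm:normal}, $\phi$ is an ultraweak homeomorphism. So Theorem \ref{thm:column} applies to $\phi\circ q_\fJ$. Columns over $A_\fJ$ lift with arbitrarily small increase in norm, so $\phi$ is contractive on columns. The same is true of $\phi^{-1}$. Thus $\phi$ preserves the norms of columns, and Lemma \ref{lem:colnorm} completes the proof.
\end{proof}

\section{Lifting isomorphisms to the Hardy algebras}\label{sec:lifting}

A quotient can have many presentations; for instance, $\Hi(\bC)$ is a quotient of every $\Hi(\bC^d)$. The following condition rules out superfluous variables.

\begin{definition}
An ideal $\fJ\subseteq\Hi(E)$ is \emph{nondegenerate} if it contains no nonzero element of the form $m+L_\xi$ with $m\in M$ and $\xi\in E$.
\end{definition}

\subsection{The coefficient algebra}
\begin{lemma}\label{lem:diag}
If $\fJ\cap M=\{0\}$, then the self-adjoint operators in $A_\fJ$ are exactly the self-adjoint elements of $M$.
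\end{lemma}

\begin{proof}
If $e\in M$ is the kernel projection of the central element $\ip ww$, then $ew=we=0$, so $e=0$ by \eqref{eq:sep}. Hence $w=w_1\ip ww^{1/2}$ with $w_1$ a central unit vector. Let $a\in A_\fJ$ be self-adjoint. By \eqref{eq:R}, the operator $a(1-ww^*)=R_\fJ(a\otimes I)R_\fJ^*$ is self-adjoint. So $a$ commutes with $ww^*$, and therefore with its range projection $w_1w_1^*$. Thus $aw_1=w_1m=mw_1$, where $m=\ip{w_1}{aw_1}$, and $a=m$ by \eqref{eq:sep}.
\end{proof}

Self-adjointness of $a$ is equivalent to $\|e^{ita}\|=1$ for all real $t$. So if $\fJ$ and $\fI$ are nondegenerate, an isometric isomorphism $A_\fJ\to A_\fI$ restricts to a $*$-isomorphism $M\to N$. We use it to identify $N$ with $M$. An \emph{$M$-homomorphism} will mean a normal, completely contractive homomorphism that is the identity on $M$.

\subsection{Existence of lifts}
We recall the Poisson kernel of \cite{MS09}. Let $\cY$ be a correspondence over $M$ and let $g:E\otimes\cY\to\cY$ be a contractive bimodule map. Define $g^{(0)}=I$ and $g^{(n+1)}=g(I_E\otimes g^{(n)})$, and put
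\[
\Delta=(1-gg^*)^{1/2},\qquad\cD=[\Delta\cY].
\]
Call $g$ \emph{pure} if $g^{(n)}g^{(n)*}$ decreases to $0$. In that case a telescoping sum shows that
\[
K:\cY\to\cF(E)\otimes\cD,\qquad(Kv)_n=(I_{E^{\otimes n}}\otimes\Delta)g^{(n)*}v,
\]
is an isometric bimodule map. Its range is invariant under each $X^*\otimes I$, $X\in\Hi(E)$. So $\pi_g(X)=K^*(X\otimes I)K$ is an $M$-homomorphism into $\cL(\cY)$, with
\begin{equation}\label{eq:poisson}
\pi_g(L_\xi)v=g(\xi\otimes v),\qquad K\pi_g(X)^*=(X^*\otimes I)K,\qquad(\Omega^*\otimes I)K=\Delta .
\end{equation}
In the other direction, for any $M$-homomorphism $\psi:\Hi(E)\to\cL(\cY)$, the formula $g(\xi\otimes v)=\psi(L_\xi)v$ defines a contractive bimodule map \cite[Lemma 3.5]{MS98}. We call it the \emph{row} of $\psi$.

The next proof is a lurking isometry argument, of the kind used for realization formulas in \cite{BMV,MS08}.

\begin{proposition}\label{prop:lift}
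Let $E$ and $F$ be correspondences over $M$, and let $\fI\subseteq\Hi(F)$ be an ideal with $\fI\cap M=\{0\}$. For every $M$-homomorphism $\psi:\Hi(E)\to A_\fI$ there is an $M$-homomorphism $\Psi:\Hi(E)\to\Hi(F)$ with $q_\fI\circ\Psi=\psi$. The row of $\Psi$ is pure.
\end{proposition}

\begin{proof}
In this proof $\cF=\cF(F)$, and $R$, $P$ and $w$ refer to $F$ and $\fI$. Let $g$ be the row of $\psi$ on $\cN_\fI$, with $\Delta$ and $\cD$ as above. By \eqref{eq:R} we have $g(I_E\otimes R_\fI)=R_\fI(g\otimes I_F)$, and therefore
\[
\Delta^2+g(I_E\otimes ww^*)g^*=R_\fI(\Delta^2\otimes I_F)R_\fI^*+ww^* .
\]
This says that $\Gamma_1\Gamma_1^*=\Gamma_2\Gamma_2^*$ for the bimodule maps
\begin{align*}
\Gamma_1&=\begin{bmatrix}\Delta&g(I_E\otimes w)\end{bmatrix}:\cD\oplus E\to\cN_\fI,\\
\Gamma_2&=\begin{bmatrix}R_\fI(\Delta\otimes I_F)&w\end{bmatrix}:(\cD\otimes F)\oplus M\to\cN_\fI .
\end{align*}
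Their polar decompositions give a partially isometric bimodule map
\begin{equation}\label{eq:V}
V=\begin{bmatrix}\alpha&\beta\\ \delta^*&\gamma^*\end{bmatrix}:\cD\oplus E\to(\cD\otimes F)\oplus M,\qquad\Gamma_1=\Gamma_2V .
\end{equation}
Here $\delta\in\cD$ and $\gamma\in E$ are central vectors.

Define $Y_n:\cD\to F^{\otimes n}$ by $Y_0=\delta^*$ and $Y_{n+1}=(Y_n\otimes I_F)\alpha$. Since $\alpha^*\alpha+\delta\delta^*\le1$, induction gives $\sum_{n\le l}Y_n^*Y_n\le1$ for all $l$. So the $Y_n$ are the components of a contraction $Y:\cD\to\cF$. Define $G_0:E\to\cF$ by $G_0=\Omega\gamma^*+R(Y\otimes I_F)\beta$. Then
\begin{equation}\label{eq:transfer}
\begin{bmatrix}Y&G_0\end{bmatrix}=\begin{bmatrix}R(Y\otimes I_F)&\Omega\end{bmatrix}V .
\end{equation}
Comparing \eqref{eq:V} with \eqref{eq:transfer}, we see that $Z=PY-\Delta|_{\cD}$ satisfies $Z=R_\fI(Z\otimes I_F)\alpha$. Iterate this equation. The adjoints of the iterates of $R_\fI$ tend strongly to $0$ and $\alpha$ is a contraction, so $Z=0$. The second columns of \eqref{eq:V} and \eqref{eq:transfer} now give
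\begin{equation}\label{eq:lifts}
PG_0\xi=\psi(L_\xi)w,\qquad\xi\in E .
\end{equation}

Put $\Xi(T)=R(T\otimes I_F)R^*$. By \eqref{eq:transfer}, $YY^*+G_0G_0^*\le\Xi(YY^*)+\Omega\Omega^*$. Hence
\[
\sum_{n<l}\Xi^n(G_0G_0^*)\le\big(1-\Xi^l(1)\big)+\Xi^l(YY^*)\le1 .
\]
This means that $G(\xi\otimes\eta)=G_0\xi\otimes\eta$ defines a contractive bimodule map $G:E\otimes\cF\to\cF$. Each $G(\xi\otimes\cdot)$ is analytic. By \eqref{eq:lifts} and \eqref{eq:sep}, its image in $A_\fI$ is $\psi(L_\xi)$.

\medskip
\noindent\underline{Claim:} With $z=\ip\gamma\gamma$, the element $1-z$ is injective, and $G$ is pure.

Let $e$ be the kernel projection of $1-z$; it is central in $M$. The vector $G_0(\gamma e)$ has vacuum component $e$, and its inner product with itself is at most $e$. So $G_0(\gamma e)=\Omega e$, and $\psi(L_{\gamma e})=e$. The powers of $L_{\gamma e}$ tend ultraweakly to $0$ and $\psi$ is normal. Hence $e=0$.

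Let $Q=\lim_nG^{(n)}G^{(n)*}$. It commutes with $M$, and $Q=G(I_E\otimes Q)G^*$. Suppose that $Q$ vanishes on $F^{\otimes j}$ for all $j<k$, and let $v\in F^{\otimes k}$. Then $G^*v-\gamma\otimes v$ lies in $\bigoplus_{j<k}E\otimes F^{\otimes j}$. So $\ip{v}{Qv}=\ip{v}{zQv}$, and $Qv=0$ because $1-z$ is injective. By induction $Q=0$, which proves the claim.

\medskip
Take $\Psi=\pi_G$. It is normal and sends the generators into $\Hi(F)$, so its range lies in $\Hi(F)$. The normal homomorphisms $q_\fI\circ\Psi$ and $\psi$ agree on the generators, so they are equal.
\end{proof}

\subsection{Uniqueness of lifts}
In one variable, an operator that attains its norm has only one lift of the same norm \cite{Sar}. The next proposition has the same source: the compressed creation operators, taken as a row, attain their norm on a large submodule.

\begin{proposition}\label{prop:unique}
Let $\fJ\subseteq\Hi(E)$ be nondegenerate. If $\Theta:\Hi(E)\to\Hi(E)$ is an $M$-homomorphism with $q_\fJ\circ\Theta=q_\fJ$, then $\Theta$ is the identity.
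\end{proposition}

\begin{proof}
Let $g$ be the row of $\Theta$ on $\cF=\cF(E)$, and let $\Delta=(1-gg^*)^{1/2}$. The range of $g-L$ lies in $[\fJ\cF]$, so $g^*=L^*$ on $\cN_\fJ$. Hence $\ip{\Delta v}{\Delta v}=v_0^*v_0$ for $v\in\cN_\fJ$. It follows that there is a vector $c\in\cF$ with $\Delta^2v=cv_0$, that is,
\begin{equation}\label{eq:c}
gL^*v=v-cv_0,\qquad v\in\cN_\fJ .
\end{equation}
Write $v=\Omega v_0+Rv'$, where $v'=R^*v\in\cN_\fJ\otimes E$ and $(\Omega^*\otimes I_E)v'=v_1$. Then
\[
L^*v=v_1\otimes\Omega+(I_E\otimes R)(L^*\otimes I_E)v' .
\]
Apply $g$, use $g(I_E\otimes R)=R(g\otimes I_E)$, and use \eqref{eq:c} once more, this time tensored with $I_E$:
\[
gL^*v=g(v_1\otimes\Omega)+R(gL^*\otimes I_E)v'=g(v_1\otimes\Omega)+Rv'-c\otimes v_1 .
\]
Comparison with \eqref{eq:c} gives
\begin{equation}\label{eq:linear}
(\Omega-c)v_0=g(v_1\otimes\Omega)-c\otimes v_1,\qquad v\in\cN_\fJ .
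\end{equation}
If $(m,\xi)\in M\oplus E$ is orthogonal to all the pairs $(v_0,v_1)$, then $(m+L_\xi)w=0$, so $m+L_\xi\in\fJ$ by \eqref{eq:sep}. Nondegeneracy therefore implies that these pairs are ultraweakly dense in $M\oplus E$. So \eqref{eq:linear} holds for arbitrary $(v_0,v_1)\in M\oplus E$. The pair $(1,0)$ gives $c=\Omega$, and then $(0,\xi)$ gives $\Theta(L_\xi)\Omega=\xi$. Thus $\Theta(L_\xi)=L_\xi$ for all $\xi\in E$.
\end{proof}

\subsection{The form of the lift}
It remains to describe isomorphisms between the Hardy algebras. Formula \eqref{eq:mobius} below is that of the M\"obius maps in \cite{MS08}. We give a direct proof, because the two correspondences are not yet known to be isomorphic, and because $\|\gamma\|=1$ may occur.

\begin{proposition}\label{prop:mobius}
Let $\Phi:\Hi(E)\to\Hi(F)$ be an isomorphism such that $\Phi$ and $\Phi^{-1}$ are $M$-homomorphisms. Then there are a unitary bimodule map $u:E\to F$ and a central vector $\gamma\in E$, with $1-\ip\gamma\gamma$ positive and injective, such that $\Phi(L_\xi)$ has the Fourier series
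\begin{equation}\label{eq:mobius}
\ip{\gamma}{\xi}+(1-\ip\gamma\gamma)^{1/2}\sum_{n\ge0}(-L_{u\gamma})^n\,L_{u(1-\gamma\gamma^*)^{1/2}\xi},\qquad\xi\in E .
\end{equation}
Moreover, $\Phi(X)=K^*XK$ for a unitary bimodule map $K:\cF(F)\to\cF(E)$.
\end{proposition}

\begin{proof}
Apply the proof of Proposition \ref{prop:lift} with $\fI=0$ and $\psi=\Phi$, and keep its notation. The row of $\Phi$ is pure, so we have a Poisson kernel $K:\cF(F)\to\cF(E)\otimes\cD$. In the same way $\Phi^{-1}$ gives $K':\cF(E)\to\cF(F)\otimes\cD'$.

\medskip
\noindent\underline{Claim:} $K$ and $K'$ are unitary, and $\cD\otimes\cD'\cong M$.

The isometry $W=(K\otimes I)K':\cF(E)\to\cF(E)\otimes\cD\otimes\cD'$ satisfies $WX^*=(X^*\otimes I)W$ for $X\in\Hi(E)$. So $W\Omega$ is annihilated by every $L_\xi^*\otimes I$, and $W\Omega=\Omega\otimes\epsilon$ for a central unit vector $\epsilon\in\cD\otimes\cD'$. Taking adjoints gives $W^*(\eta\otimes\epsilon)=\eta$ for homogeneous $\eta$. Since $W$ and $\eta\mapsto\eta\otimes\epsilon$ are both isometries, $W\eta=\eta\otimes\epsilon$ for all $\eta\in\cF(E)$.

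In particular, the range of $W$ is invariant under $\Hi(E)\otimes I$. Since $K'=(K\otimes I)^*W$, it follows from \eqref{eq:poisson} that the range of $K'$ is invariant under $\Hi(F)\otimes I$. It is also invariant under the adjoints, and so under $\Omega\Omega^*\otimes I=(1-LL^*)\otimes I$. By the last identity in \eqref{eq:poisson} it contains $\Omega\otimes\cD'$, and hence it is all of $\cF(F)\otimes\cD'$. So $K'$ is unitary, and by symmetry so is $K$. Then $W$ is unitary, and $\cD\otimes\cD'=\epsilon M$. This proves the claim.

\medskip
By \eqref{eq:poisson}, $K\Delta d=\Omega\otimes d$ for $d\in\cD$, and $K\Phi(L_\xi)\Omega=\xi\otimes K\Omega$. As $K\Omega$ is a central unit vector, $\Gamma_1$ is an isometry. In particular $\Delta|_\cD$ is an isometry, and therefore so is $\Gamma_2$. These two isometries have the same range, so $V$ is unitary.

The second row of $V$ now gives $\ip\delta\delta=1-z$, which is injective. So $\delta=\delta_1(1-z)^{1/2}$ for a central unit vector $\delta_1\in\cD$. Likewise $\cD'$ has a central unit vector $\delta_1'$. A central unit vector of $\cD\otimes\cD'\cong M$ generates it. If $d\perp\delta_1$, then $d\otimes\delta_1'\perp\delta_1\otimes\delta_1'$, and so $d=0$. Thus $\delta_1$ identifies $\cD$ with $M$, and the assertion about $K$ follows.

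After this identification, $\delta=(1-z)^{1/2}$, $\alpha$ is a central vector of $F$, and $\beta$ maps $E$ to $F$. Unitarity of $V$ gives
\[
\ip\alpha\alpha=z,\qquad\beta^*\beta=1-\gamma\gamma^*,\qquad\beta\beta^*=1-\alpha\alpha^*,\qquad\beta^*\alpha=-\gamma\delta .
\]
Because $1-z$ is injective, $\beta$ and $\beta^*$ are injective. So $\beta=u(1-\gamma\gamma^*)^{1/2}$ for a unitary bimodule map $u$. Since $\gamma\delta=(1-\gamma\gamma^*)^{1/2}\gamma$, the last relation yields $\alpha=-u\gamma$. Finally $Y_n=\delta\alpha^{\otimes n}$, and \eqref{eq:mobius} is the formula for $G_0\xi=\Phi(L_\xi)\Omega$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $E$ and $F$ be $W^*$-correspondences over $M$ and $N$, and let $\fJ\subseteq\Hi(E)$ and $\fI\subseteq\Hi(F)$ be nondegenerate ideals. Let $\phi:\Hi(E)/\fJ\to\Hi(F)/\fI$ be an isometric algebra isomorphism. Then:
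\begin{enumerate}
\item There is a unique isometric isomorphism $\Phi:\Hi(E)\to\Hi(F)$ with $q_\fI\circ\Phi=\phi\circ q_\fJ$. In particular, $\Phi(\fJ)=\fI$.
\item $\Phi$ restricts to a $*$-isomorphism of $M$ onto $N$. When these algebras are identified, $E\cong F$ as correspondences and $\Phi$ is given by \eqref{eq:mobius}.
\item $\phi$ is implemented by a unitary bimodule map between $\cN_\fJ$ and $\cN_\fI$.
\end{enumerate}
Conversely, every isometric isomorphism $\Hi(E)\to\Hi(F)$ that carries $\fJ$ onto $\fI$ induces a completely isometric isomorphism of the quotients.
\end{theorem}

\begin{proof}
Identify $N$ with $M$ by means of Lemma \ref{lem:diag}. By Theorem \ref{thm:ci}, $\phi\circ q_\fJ$ and $\phi^{-1}\circ q_\fI$ are $M$-homomorphisms. Proposition \ref{prop:lift} lifts them to $M$-homomorphisms $\Phi:\Hi(E)\to\Hi(F)$ and $\Psi:\Hi(F)\to\Hi(E)$. Then $q_\fJ\Psi\Phi=q_\fJ$ and $q_\fI\Phi\Psi=q_\fI$. By Proposition \ref{prop:unique}, $\Phi$ and $\Psi$ are inverse to each other.

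If $\Phi'$ is another isometric isomorphism lifting $\phi$, then it is an $M$-homomorphism, by Theorem \ref{thm:ci} and Lemma \ref{lem:diag} applied to the zero ideals. Proposition \ref{prop:unique} gives $\Psi\Phi'=\mathrm{id}$. This proves (1), and (2) follows from Proposition \ref{prop:mobius}. The unitary $K$ of that proposition carries $[\fI\cF(F)]$ onto $[\fJ\cF(E)]$, so its restriction to $\cN_\fI$ proves (3). The converse follows from Theorem \ref{thm:ci}.
\end{proof}

\section{Application to matricial varieties}\label{sec:varieties}

For a normal representation $\sigma$ of $M$, let $\bD(E,\sigma)$ be the open unit ball of the space of $M$-module maps $\fz:E\otimes_\sigma H_\sigma\to H_\sigma$. Evaluation at $\fz$ is a normal completely contractive representation $\sigma\times\fz$ of $\Hi(E)$ \cite{MS04}. The matricial disc $\bD(E)$ is the family of these balls, and a \emph{variety} $\cV$ is the set of common zeros of a subset of $\Hi(E)$. Let $\fJ_\cV$ be the ideal of elements vanishing on $\cV$. By \cite[Theorem 8.3]{BMS}, $A_{\fJ_\cV}$ is the multiplier algebra of the Szeg\"o kernel restricted to $\cV$. We call $\cV$ nondegenerate if $\fJ_\cV$ is. In what follows, $\sigma$ may range over all normal representations on separable spaces, or only over the faithful ones, or only over the finite dimensional ones.

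Suppose that $M$ has finite dimensional centre, and let $\Phi:\Hi(E)\to\Hi(F)$ be an isometric isomorphism. Then $\|\gamma\|<1$ in \eqref{eq:mobius}. For $\fw\in\bD(F,\sigma)$, let $\Phi^\sharp(\fw)$ be the row of $(\sigma\times\fw)\circ\Phi$. It is a contraction that depends holomorphically on $\fw$, and $\|\Phi^\sharp(0)\|\le\|\gamma\|<1$. By the maximum principle, $\Phi^\sharp(\fw)$ lies in the open disc. The same applies to $\Phi^{-1}$. So $\Phi^\sharp:\bD(F)\to\bD(E)$ is a biholomorphism that respects intertwiners. We call it a \emph{M\"obius map}.

\begin{corollary}\label{cor:var}
Suppose that $M$ has finite dimensional centre, and let $\cV\subseteq\bD(E)$ and $\cW\subseteq\bD(F)$ be nondegenerate varieties. Their multiplier algebras are isometrically isomorphic if and only if some M\"obius map carries $\cW$ onto $\cV$. Every isometric isomorphism between them is composition with a unique such map.
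\end{corollary}

\begin{proof}
Since $\cV$ and $\cW$ are the zero sets of their ideals, $\Phi(\fJ_\cV)=\fJ_\cW$ if and only if $\Phi^\sharp(\cW)=\cV$. Now apply Theorem \ref{thm:main}.
\end{proof}

Take $M=\bC$ and $E=\bC^d$, or $E=\ell^2$ when $d=\infty$, and use finite dimensional representations. Then $\bD(E)$ is the noncommutative ball $\fB_d$. By \cite[Theorems 5.2 and 5.4]{SSS1}, $A_{\fJ_\cV}$ is the algebra $\Hi(\cV)$ of bounded noncommutative functions on $\cV$, with the supremum norm. Nondegeneracy means that $\cV$ lies in no hyperplane $\{Z:c_0I+\sum_ic_iZ_i=0\}$.

\begin{corollary}\label{cor:sss}
Let $\cV\subseteq\fB_d$ and $\cW\subseteq\fB_e$ be nonempty varieties, $d,e\le\infty$. Every isometric isomorphism $\Hi(\cV)\to\Hi(\cW)$ is completely isometric and weak-$*$ continuous. If neither variety lies in a hyperplane and such an isomorphism exists, then $d=e$, and the isomorphism is composition with a M\"obius automorphism of $\fB_d$ that carries $\cW$ onto $\cV$.
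\end{corollary}

\begin{proof}
This is the case $M=N=\bC$ of Theorem \ref{thm:ci} and Corollary \ref{cor:var}.
\end{proof}

\begin{remark}
The hyperplane condition is only a normalization here. The normalized traces of the coordinates of a point of $\cV$ form a scalar point $\mu$ of the ball, and every affine function that vanishes on $\cV$ vanishes at $\mu$. Move $\mu$ to $0$ by a M\"obius automorphism. By \eqref{eq:mobius}, such maps send affine functions to affine functions times an invertible factor. So the affine functions that vanish on the new variety are all linear, and it is nondegenerate in the ball of the subspace that they define.
\end{remark}

We end with isomorphisms that are not isometric. The \emph{similarity envelope} of a variety is the set of all matrix tuples that are jointly similar to its points.

\begin{corollary}\label{cor:alg}
Let $\cV\subseteq\fB_d$ and $\cW\subseteq\fB_e$ be nonempty varieties, $d,e<\infty$. Every algebra isomorphism $\phi:\Hi(\cV)\to\Hi(\cW)$ is bounded and weak-$*$ continuous. Consequently, these algebras are isomorphic as complex algebras if and only if there is a noncommutative biholomorphism between the similarity envelopes of $\cW$ and $\cV$ that is bi-Lipschitz for the free pseudo-hyperbolic metric of \cite{SSS2}.
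\end{corollary}

\begin{proof}
Fix $Z\in\cW$, and let $\fI_Z\subseteq\Hi(\bC^e)$ be the kernel of evaluation at $Z$. We first recall why $\fI_Z$ is finitely generated as a right ideal; compare \cite{DP}. The space $\cM=[\fI_Z\cF]$ has finite codimension in $\cF$. So does its subspace $R(\cM\otimes\bC^e)$, because $e<\infty$. By the Beurling theorem for the Fock space \cite{Pop95}, $\cM$ is the range of an isometric row $\Theta$ over $\Hi(\bC^e)$ of finite length. Its entries lie in $\fI_Z$ by Lemma \ref{lem:dist}. For $X\in\fI_Z$ we have $X=\Theta(\Theta^*X)$, and cancelling the isometry $\Theta$ in the identity $XR=R(X\otimes I)$ shows that the entries of $\Theta^*X$ are analytic. So the entries of $\Theta$ generate $\fI_Z$.

It follows that the kernel of $f\mapsto\phi(f)(Z)$ is a finitely generated right ideal of finite codimension in $\Hi(\cV)$. Being the range of a bounded operator and of finite codimension, it is closed. Hence $f\mapsto\phi(f)(Z)$ is bounded for each $Z\in\cW$, and $\phi$ is bounded by the closed graph theorem. By Theorem \ref{thm:normal} it is weak-$*$ continuous. The last assertion now follows from the main theorem of \cite{SSS2}, which says that a weak-$*$ continuous isomorphism exists if and only if such a biholomorphism does.
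\end{proof}

\begin{remark}
We do not know whether every bounded isomorphism between the algebras $A_\fJ$ is completely bounded. By Lemma \ref{lem:colnorm}, it would be enough to show that it and its inverse are bounded on columns. The proof of Theorem \ref{thm:column} does not give this, since the positivity of $f_r$ and the factor $r^2$ in Claim 2 both depend on $\|\pi\|=1$.
\end{remark}

\end{document}
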